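\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\El}{{\mathcal E}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reflectors under the inverse square law]
{A short existence proof for reflectors under the inverse square law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guti\'errez and Sabra on the
existence of near field reflectors under the inverse square law. The
reflector is obtained in one step, without discretizing the target, from a
variational inequality for the optical path length. The same argument
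settles the far field case.
\end{abstract}

\maketitle

\section{Introduction}

The farther a surface is from a point source, and the more obliquely it is
lit, the less energy it receives per unit area. To make this precise, let
the source at the origin $O$ have radiant intensity $f(x)$ in the
directions $x\in\Omega\subseteq S^2$, and let $\sigma=\{\rho(x)x\}$ be a
surface with outer unit normal $\nu$. A narrow cone of solid angle $dx$
carries the flux $f(x)\,dx$ and cuts from $\sigma$ a patch of area
$\rho(x)^2\,dx/(x\cdot\nu(x))$. The irradiance on the patch is therefore
$f(x)\,(x\cdot\nu(x))/\rho(x)^2$.

Guti\'errez and Sabra \cite{GS} based the following problem on this
quantity. Given a measure $\eta$ on a compact target $D\subseteq\R^3$, find
a mirror $\sigma$ that sends all rays into $D$ and satisfies
\begin{equation}\label{eq:problem}
\mu(E):=\int_{\tau_\sigma(E)}f(x)\,\frac{x\cdot\nu(x)}{\rho(x)^2}\,dx
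\ \geq\ \eta(E)
\end{equation}
for all Borel sets $E\subseteq D$. Here $\tau_\sigma(E)$ consists of the
directions that are reflected into $E$. Their main result
\cite[Theorem 5.1]{GS} concerns planar or countable targets. It says that
if $\int f$ is at least an explicit multiple of $\eta(D)$, then there is a
solution with explicit bounds on $\rho$, and equality holds in
\eqref{eq:problem} for every $E$ that avoids a point $P_0$ chosen in
advance in the support of $\eta$. They first treat finite targets, using
comparison lemmas and an extremal argument. They then partition $D$ more
and more finely and pass to the limit.

In this paper we prove that theorem directly, with the same constants; see
Theorem \ref{thm:near}. Our unknown is the length $v(P)$ of the optical
path from $O$ to $P\in D$. A function $v$ determines a reflector and hence
a measure $\mu_v$. We let $v$ range over the functions with a fixed value
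at $P_0$ and Lipschitz constant at most $L$, where $L$ is slightly
\emph{larger} than $1$. Brouwer's theorem gives a $v$ in this compact
convex set such that
\[
\int_D(w-v)\,d(\mu_v-\eta)\leq0\qquad\text{for all $w$ in the set}.
\]
On the other hand, actual path lengths are $1$-Lipschitz by the triangle
inequality. This leaves room to perturb them in any Lipschitz direction
that vanishes at $P_0$, and a single choice of $w$ then shows that
$\mu_v=\eta$ away from $P_0$.

No discrete problem, comparison lemma or approximation of $\eta$ is
involved. Apart from basic measure theory, we use only the theorems of
Arzel\`a--Ascoli, Rademacher and Brouwer, and no result of \cite{GS} is
assumed. Unlike the discrete method, the proof provides no algorithm.

Section \ref{sec:ellipsoids} collects the formulas for ellipsoids. In
Section \ref{sec:measures} we define $\mu_v$ and show that it depends
continuously on $v$. The problem is solved in Section \ref{sec:solution},
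and its far field version in Section \ref{sec:far}.

We close with the earlier work to which this paper is related or indebted.
Weak solutions of the classical reflector problem were constructed by
Caffarelli and Oliker \cite{CO} and Wang \cite{W1} in the far field, and by
Kochengin and Oliker \cite{KO} in the near field. The scheme of solving for
finite targets and then taking limits was put in abstract form by
Guti\'errez and Huang \cite{GH}. It remains in use for models with loss of
energy, see \cite{JS}. The classical far field problem can also be solved
by optimal transport \cite{W2}, but near field problems in general cannot;
see \cite{GO,Mi}.

Several of our ingredients are borrowed. The definitions, the collinearity
observation in Lemma \ref{lem:single}, and the argument for Proposition
\ref{prop:measure} are from \cite{GS}. Step 1 of Lemma \ref{lem:key} is a
case of Ky Fan's inequality \cite{F}, and we include the usual covering
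proof, which goes back to Browder \cite{B}. Maximizing the value of an
excess demand is the classical device of Arrow and Debreu \cite{AD}, and
equicontinuous sets of prices appear in Mas-Colell \cite{MC}. Passing from
$v$ to the function $v^*$ below is the familiar double conjugation of
Kantorovich duality; see \cite{G}, and \cite{NS} for the nonlinear setting.
What we have not found in the literature is the combination made in Lemma
\ref{lem:key}, where a gap between two Lipschitz constants turns the
variational inequality into the measure equation.

\section{Ellipsoids}\label{sec:ellipsoids}

For $P\neq O$ and $s>|P|$, let
\[
\El(P,s)=\{X\in\R^3:|X|+|X-P|=s\}.
\]
This ellipsoid has foci $O$ and $P$, and it bounds the strictly convex body
$\{|X|+|X-P|\leq s\}$. Squaring $|rx-P|=s-r$ gives its polar radius in the
direction $x\in S^2$:
\begin{equation}\label{eq:radius}
r(x,P,s)=\frac{s^2-|P|^2}{2(s-x\cdot P)}=\frac{d}{1-x\cdot P/s},
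\qquad d:=\frac{s^2-|P|^2}{2s}.
\end{equation}
In \cite{GS} the same ellipsoid is denoted by $E_d(P)$.

At $X=r(x,P,s)\,x$, the gradient of $|X|+|X-P|$ is
$x-\frac{P-X}{|P-X|}=\frac{sx-P}{|P-X|}$. Hence the outer unit normal $\nu$
at $X$ satisfies
\begin{equation}\label{eq:normal}
\nu=\frac{sx-P}{|sx-P|},\qquad\qquad
\frac{P-X}{|P-X|}=x-2(x\cdot\nu)\,\nu .
\end{equation}
The second identity is the law of reflection. It holds because the two
distinct unit vectors $x$ and $\frac{P-X}{|P-X|}$ differ by a multiple
of $\nu$.

Given $\delta>0$, we write throughout
\[
c=c_\delta=\sqrt{1+\delta^2}-\delta\in(0,1),
\qquad\text{so that}\qquad 1-c^2=2\delta c .
\]

\begin{prop}\label{prop:bounds}
If $0<|P|\leq M$ and $s\geq M/c$, then for all $x\in S^2$
\[
d\geq\delta M,\qquad
\frac{\delta M}{1+c}\leq r(x,P,s)\leq\frac{(1+c)\,s}{2},\qquad
x\cdot\nu\geq\frac{1-c}{1+c}.
\]
\end{prop}

\begin{proof}
We have $|P|\leq cs$. Therefore $d\geq s(1-c^2)/2=\delta cs\geq\delta M$.
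By \eqref{eq:radius}, $d/(1+c)\leq r\leq(s+|P|)/2$, and by
\eqref{eq:normal}, $x\cdot\nu\geq(s-|P|)/(s+|P|)$. The bounds follow.
\end{proof}

\section{Reflectors and reflector measures}\label{sec:measures}

In this section $D\subseteq\R^3\setminus\{O\}$ is a compact set that is
countable or lies in a plane, $P_0\in D$, and $M=\max_{P\in D}|P|$. The set
$\Omega\subseteq S^2$ is nonempty with $|\partial\Omega|=0$, and
$f\in L^1(\bar\Omega)$ is nonnegative. We also fix $\delta>0$ and
$k\geq\frac{1+c}{1-c}$.

\begin{defi}[\cite{GS}]\label{def:reflector}
Let $\sigma=\{\rho(x)x\}_{x\in\bar\Omega}$. An ellipsoid $\El(P,s)$
supports $\sigma$ at $x_0\in\bar\Omega$ if $\rho\leq r(\cdot,P,s)$ on
$\bar\Omega$, with equality at $x_0$. We put
\begin{align*}
\mathcal N_\sigma(x)&=\{P\in D:\text{some $\El(P,s)$ supports $\sigma$ at
$x$}\},\\
\tau_\sigma(E)&=\{x\in\bar\Omega:\mathcal N_\sigma(x)\cap E\neq\emptyset\}.
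\end{align*}
The surface $\sigma$ is a reflector from $\bar\Omega$ to $D$ if
$\tau_\sigma(D)=\bar\Omega$. It belongs to $\mathcal A(\delta)$ if at each
$x\in\bar\Omega$ it has a supporting ellipsoid with $P\in D$ and
$d\geq\delta M$.
\end{defi}

Set $s_0=2k\delta M$ and $L=1+c/2$, and consider the class
\begin{equation}\label{eq:K}
\K=\{v\in C(D):\ v(P_0)=s_0,\ \ |v(P)-v(Q)|\leq L\,|P-Q|
\text{ for }P,Q\in D\}
\end{equation}
with the uniform norm. The assumption on $k$ gives
\[
s_0\geq\frac{1+c}{1-c}\cdot\frac{1-c^2}{c}\,M=\frac Mc+2LM .
\]
Since $|P-P_0|\leq2M$ on $D$, every $v\in\K$ satisfies
$M/c\leq v\leq2s_0$. We associate with $v$ the surface
\[
\sigma_v=\{\rho_v(x)x\}_{x\in\bar\Omega},\qquad
\rho_v(x)=\min_{P\in D}r(x,P,v(P))\quad(x\in S^2).
\]
If $P$ attains this minimum at $x\in\bar\Omega$, then $\El(P,v(P))$
supports $\sigma_v$ at $x$. So Proposition \ref{prop:bounds}, with $P=P_0$
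for the upper bound, shows that
\begin{equation}\label{eq:bounds}
\sigma_v\in\mathcal A(\delta),\qquad
\frac{\delta M}{1+c}\leq\rho_v\leq(1+c)\,k\delta M<\frac{k\delta M}{1-c}.
\end{equation}
The function $r$ is Lipschitz on $S^2\times D\times[M/c,2s_0]$, so
$\rho_v(x)$ is jointly Lipschitz in $(x,v)$. We write $\nu_v(x)$ for the
outer unit normal to $\sigma_v$ at the points where $\rho_v$ is
differentiable.

\begin{lem}\label{lem:single}
For each $v\in\K$ there is a set $G_v$ of full measure in $\bar\Omega$ with
the following properties. At each $x\in G_v$, the function $\rho_v$ is
differentiable, $\mathcal N_{\sigma_v}(x)$ is a single point $P=T_v(x)$, and
\begin{equation}\label{eq:T}
\rho_v(x)=r(x,P,v(P)),\qquad \nu_v(x)=\frac{v(P)x-P}{|v(P)x-P|}.
\end{equation}
\end{lem}

\begin{proof}
The compact surface $\Sigma=\{\rho_v(x)x:x\in S^2\}$ contains no three
collinear points. Otherwise the middle one would lie on some $\El(P,v(P))$
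and the other two in the body bounded by it, contrary to strict convexity.
By Fubini's theorem, $\Sigma$ meets each plane in a set of zero area.

Since $D$ is planar or countable, there is a countable union $\Pi$ of
planes that contains every line through two points of $D$. The map
$X\mapsto X/|X|$ is Lipschitz on $\Sigma$, so $\rho_v(x)x\notin\Pi$ for
a.e.\ $x$. Let $G_v$ be the set of interior points $x$ of $\Omega$ at which
$\rho_v$ is differentiable and $\rho_v(x)x\notin\Pi$. It has full measure
in $\bar\Omega$, by Rademacher's theorem and because $|\partial\Omega|=0$.

Let $x\in G_v$. Every ellipsoid that supports $\sigma_v$ at $x$ is tangent
to $\sigma_v$ there, and so has normal $\nu_v(x)$. By \eqref{eq:normal},
$\mathcal N_{\sigma_v}(x)$ lies on the line through $\rho_v(x)x$ with
direction $x-2(x\cdot\nu_v(x))\nu_v(x)$. This line is not contained in
$\Pi$, so it has at most one point in $D$. Hence
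$\mathcal N_{\sigma_v}(x)$ consists only of the point $P$ that attains the
minimum defining $\rho_v(x)$, and \eqref{eq:T} follows.
\end{proof}

\begin{prop}\label{prop:measure}
For $v\in\K$, the formula
\[
\mu_v(E)=\int_{\tau_{\sigma_v}(E)}f(x)\,
\frac{x\cdot\nu_v(x)}{\rho_v(x)^2}\,dx
\]
defines a finite Borel measure on $D$. For each $h\in C(D)$, the map
$v\mapsto\int_Dh\,d\mu_v$ is continuous on $\K$.
\end{prop}

\begin{proof}
Suppose $v_n\to v$ in $\K$, $x_n\in G_{v_n}$, and $x_n\to x\in G_v$. By
\eqref{eq:T}, each limit point $P$ of the sequence $T_{v_n}(x_n)$ satisfies
$\rho_v(x)=r(x,P,v(P))$, and so it equals $T_v(x)$. As $D$ is compact, we
get $T_{v_n}(x_n)\to T_v(x)$. Then \eqref{eq:T} also gives
$\nu_{v_n}(x_n)\to\nu_v(x)$.

Taking $v_n=v$, we see that $T_v$ and $\nu_v$ are continuous on $G_v$.
Since $\tau_{\sigma_v}(E)\cap G_v=T_v^{-1}(E)$, the set
$\tau_{\sigma_v}(E)$ is Lebesgue measurable for each Borel set $E$, and
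$\mu_v$ is the image under $T_v$ of the finite measure
$f\,(x\cdot\nu_v)\,\rho_v^{-2}\,dx$. Thus
\[
\int_Dh\,d\mu_v=\int_{\bar\Omega}h(T_v(x))\,f(x)\,
\frac{x\cdot\nu_v(x)}{\rho_v(x)^2}\,dx .
\]
Taking instead $x_n=x\in G_v\cap\bigcap_nG_{v_n}$, we see that the
integrands for $v_n$ converge a.e.\ to the one for $v$. By
\eqref{eq:bounds} they are dominated by a constant multiple of $f$, so the
integrals converge.
\end{proof}

\section{Solution for a general measure}\label{sec:solution}

The next lemma does not involve optics. We write $\delta_{P_0}$ for the
unit mass at $P_0$.

\begin{lem}\label{lem:key}
Let $\eta$ be a finite Borel measure on a compact set $D\subseteq\R^3$. Let
$P_0\in D$, $s_0\in\R$, $0<\ell<L$, and define $\K$ by \eqref{eq:K}.
Suppose that to each $v\in\K$ there corresponds a finite Borel measure
$\mu_v$ on $D$ such that
\begin{enumerate}
\item[(a)] $v\mapsto\int h\,d\mu_v$ is continuous on $\K$ for each
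$h\in C(D)$;
\item[(b)] $\mu_v(D)\geq\eta(D)$;
\item[(c)] there is an $\ell$-Lipschitz function $v^*\leq v$ on $D$ that
equals $v$ almost everywhere with respect to $\mu_v$.
\end{enumerate}
Then for some $v\in\K$
\[
\mu_v=\eta+\lambda\,\delta_{P_0},\qquad\text{where }
\lambda=\mu_v(D)-\eta(D).
\]
\end{lem}

\begin{proof}
The set $\K$ is nonempty and convex, and it is compact by the
Arzel\`a--Ascoli theorem. For $v,w\in\K$ put
\[
\Phi(v,w)=\int_D(w-v)\,d(\mu_v-\eta).
\]
Then $\Phi$ is affine in $w$, and $\Phi(v,v)=0$. It is continuous in $v$
by (a), which also shows that the masses $\mu_v(D)$ are bounded.

\textbf{Step 1:} \emph{There is $v\in\K$ with $\Phi(v,w)\leq0$ for all
$w\in\K$.}

If not, the open sets $\{v:\Phi(v,w)>0\}$, $w\in\K$, cover $\K$. Choose a
finite subcover, corresponding to $w_1,\dots,w_N$, and let
$a_i(v)=\max\{\Phi(v,w_i),0\}$. The map
$v\mapsto\sum a_i(v)w_i/\sum a_i(v)$ is continuous and sends the convex
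hull of $w_1,\dots,w_N$ into itself. This hull is compact and finite
dimensional, so by Brouwer's theorem the map has a fixed point $v$. But
then
\[
0=\Phi(v,v)=\frac{\sum a_i(v)\,\Phi(v,w_i)}{\sum a_i(v)}
=\frac{\sum a_i(v)^2}{\sum a_i(v)}>0,
\]
which is impossible.

\textbf{Step 2:} \emph{This $v$ has the required property.}

Let $t=v(P_0)-v^*(P_0)\geq0$, and let $\varphi$ be any
$(L-\ell)$-Lipschitz function on $D$ with $\varphi(P_0)=0$. Then
$w=v^*+t+\varphi$ belongs to $\K$. Since $v^*=v$ a.e.\ with respect to
$\mu_v$,
\[
0\geq\Phi(v,w)=\int_D(v-v^*)\,d\eta+t\lambda
+\int_D\varphi\,d(\mu_v-\eta).
\]
The first two terms on the right are nonnegative, by (c) and (b). So the
last integral is at most $0$, and replacing $\varphi$ by $-\varphi$ shows
that it vanishes. Given a Lipschitz function $h$, we take for $\varphi$ a
small positive multiple of $h-h(P_0)$ and obtain
$\int h\,d(\mu_v-\eta)=\lambda\,h(P_0)$. Lipschitz functions are dense in
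$C(D)$, so $\mu_v-\eta=\lambda\,\delta_{P_0}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:near}
Let $D\subseteq\R^3\setminus\{O\}$ be a compact set that is countable or
lies in a plane, let $M=\max_{P\in D}|P|$, and let $\eta$ be a nonzero
Radon measure on $D$. Let $\Omega\subseteq S^2$ satisfy
$|\partial\Omega|=0$, and let $f\in L^1(\bar\Omega)$ be nonnegative.
Suppose that $\delta>0$, $k\geq\frac{1+c_\delta}{1-c_\delta}$, and
\begin{equation}\label{eq:energy}
\int_{\bar\Omega}f(x)\,dx\geq\frac{\eta(D)}{C},\qquad
C=\frac{(1-c_\delta)^3}{(1+c_\delta)(k\delta M)^2}.
\end{equation}
Then for each $P_0\in D$ there are a number $\lambda>0$ and a reflector
$\sigma=\{\rho(x)x\}_{x\in\bar\Omega}$ in $\mathcal A(\delta)$ such that
$\frac{\delta M}{1+c_\delta}\leq\rho\leq\frac{k\delta M}{1-c_\delta}$ and
\[
\int_{\tau_\sigma(E)}f(x)\,\frac{x\cdot\nu(x)}{\rho(x)^2}\,dx
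=\eta(E)+\lambda\,\delta_{P_0}(E)
\]
for all Borel sets $E\subseteq D$. In particular, \eqref{eq:problem} holds,
with equality whenever $P_0\notin E$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:key} with $\ell=1$ to the class $\K$ and the
measures $\mu_v$ of Section \ref{sec:measures}. Condition (a) is
Proposition \ref{prop:measure}.

By \eqref{eq:T}, Proposition \ref{prop:bounds} and \eqref{eq:bounds}, we
have $(x\cdot\nu_v)/\rho_v^2>C$ on $G_v$. Since $\int f>0$ by
\eqref{eq:energy}, it follows that $\mu_v(D)>C\int f\geq\eta(D)$. This is
(b), with strict inequality.

For (c), let
\[
v^*(P)=\max_{X\in\sigma_v}\bigl(|X|+|X-P|\bigr),
\]
which is $1$-Lipschitz by the triangle inequality. We have $v^*\leq v$,
because $\sigma_v$ lies in the body bounded by each $\El(P,v(P))$. If
$P=T_v(x)$, then $\rho_v(x)x$ lies on $\El(P,v(P))$, so $v^*(P)=v(P)$.
Hence $\mu_v(\{v^*<v\})=0$.

The lemma gives $v\in\K$ with $\mu_v=\eta+\lambda\,\delta_{P_0}$ and
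$\lambda>0$. By \eqref{eq:bounds}, $\sigma=\sigma_v$ has all the stated
properties.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm:near} contains \cite[Theorem 5.1]{GS}, where it is further
assumed that $f>0$ a.e.\ and that $P_0$ is in the support of $\eta$. If $D$
is finite, then $\rho_v$ is a minimum of finitely many polar radii, each
with $d\geq\delta M$. So the discrete result \cite[Theorem 4.5]{GS},
including its strict inequality, is a special case.
\end{remark}

\subsection{Other weights}
As in \cite[Section 5.3]{GS}, the factor $(x\cdot\nu)/\rho^2$ may be
replaced by $F(x\cdot\nu,\rho)$, where $F$ is continuous and positive on
the rectangle
$[\frac{1-c}{1+c},1]\times[\frac{\delta M}{1+c},\frac{k\delta M}{1-c}]$.
If we take $C=\min F$ in \eqref{eq:energy}, the same proof gives the same
conclusion with $\lambda\geq0$. When $F\equiv1$ and $\int f=\eta(D)$, we
get $\lambda=0$, and this solves the classical near field problem.

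\section{The far field case}\label{sec:far}

The target is now a set of directions $\bar\Omega^*\subseteq S^2$, and the
ellipsoids are replaced by the paraboloids with polar radius
$d/(1-x\cdot m)$, where $d>0$ and $m\in\bar\Omega^*$. Such a paraboloid has
outer unit normal $\nu=(x-m)/|x-m|$, so
\begin{equation}\label{eq:far}
m=x-2(x\cdot\nu)\,\nu,\qquad x\cdot\nu=\sqrt{(1-x\cdot m)/2}.
\end{equation}
Reflectors, $\mathcal N_\sigma$ and $\tau_\sigma$ are defined as in
Definition \ref{def:reflector}. A reflector belongs to $\mathcal A(a)$ if
at each $x\in\bar\Omega$ it has a supporting paraboloid with $d\geq2a$. The
following statement contains \cite[Theorem 7.14]{GS}.

\begin{theorem}\label{thm:far}
Let $\Omega,\Omega^*\subseteq S^2$ and $0<\delta<1$ be such that
$|\partial\Omega|=0$ and $x\cdot m\leq1-\delta$ for all $x\in\bar\Omega$
and $m\in\bar\Omega^*$. Let $f\in L^1(\bar\Omega)$ be nonnegative, and let
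$\eta$ be a nonzero Radon measure on $\bar\Omega^*$. Suppose that $a>0$,
$a'\geq4a/\delta$, and
\[
\int_{\bar\Omega}f(x)\,dx\geq\frac{2a'^2}{\delta^3}\,\eta(\bar\Omega^*).
\]
Then for each $m_0\in\bar\Omega^*$ there is a reflector in $\mathcal A(a)$
with $a\leq\rho\leq a'/\delta$ whose measure $\mu$, defined in
\eqref{eq:problem}, equals $\eta+\lambda\,\delta_{m_0}$ for some
$\lambda>0$.
\end{theorem}

\begin{proof}
Define $\K$ by \eqref{eq:K} with $D=\bar\Omega^*$, $P_0=m_0$,
$s_0=\log a'$ and $L=2/\delta$. For $v\in\K$ and $x\in\bar\Omega$ set
\[
r(x,m,s)=\frac{e^s}{1-x\cdot m},\qquad
\rho_v(x)=\min_{m\in D}r(x,m,v(m)).
\]
The functions in $\K$ are uniformly bounded. So $\rho_v(x)$ is jointly
Lipschitz in $(x,v)$ and bounded below by a positive constant, and taking
$m=m_0$ gives $\rho_v\leq a'/\delta$.

Let $G_v$ be the set of interior points of $\Omega$ where $\rho_v$ is
differentiable. By \eqref{eq:far}, at $x\in G_v$ the normal determines the
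axis $T_v(x)$ of the supporting paraboloid, which is therefore unique. The
proof of Proposition \ref{prop:measure} now applies, with the normal
$(x-m)/|x-m|$ in \eqref{eq:T}, and gives condition (a) of Lemma
\ref{lem:key}. Since $x\cdot\nu_v\geq\sqrt{\delta/2}>\delta/2$, we have
$(x\cdot\nu_v)/\rho_v^2>\delta^3/(2a'^2)$, so (b) holds with strict
inequality. The function
\[
v^*(m)=\max_{x\in\bar\Omega}\,\log\bigl(\rho_v(x)(1-x\cdot m)\bigr)
\]
is $(1/\delta)$-Lipschitz and satisfies $v^*\leq v$, with equality on
$T_v(G_v)$. Thus (c) holds with $\ell=1/\delta$, and we obtain $v\in\K$
with $\mu_v=\eta+\lambda\,\delta_{m_0}$ and $\lambda>0$.

Since $\mu_v(\{m_0\})>0$, there is $x_0\in G_v$ with $T_v(x_0)=m_0$, and so
$\rho_v(x_0)\geq a'/2$. Then for every $m\in D$
\[
e^{v(m)}\geq\rho_v(x_0)(1-x_0\cdot m)\geq a'\delta/2\geq2a .
\]
Hence the reflector belongs to $\mathcal A(a)$ and $\rho_v\geq a$.
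\end{proof}

\end{document}
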